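\documentclass[aps,12pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Ultimate sensitivity of a small matter-wave interferometer to gravitational waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best sensitivity to gravitational waves that a small matter-wave interferometer can have, for a given number, speed and lifetime of the atoms and a given elastic mount. The limit holds for all trajectories, entangled states, feedback schemes and measurements, and it includes the resonances and the thermal noise of the mount. It follows from a classical minimization, which also shows where to place the atoms. For slow atoms on a heavy mount it is attained by squeezed two-pulse interferometers. The optimal response is proportional to the time derivative of the wave. Unentangled atoms can come within a factor two of the limit, but on a rigid mount only in a band of the order of their inverse lifetime. For a stochastic signal we obtain a bound that depends only on its total energy density.
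\end{abstract}

\maketitle

\section{Introduction}

Chiao and Speliotopoulos \cite{Chiao} proposed to detect gravitational waves (GWs) with a matter-wave interferometer whose phase would be proportional to the time derivative $\dot h$ of the wave. Foffa, Gasparini, Papucci and Sturani \cite{Foffa} worked out a table-top version on an elastic mount. They found a phase of order $(m/\hbar)A\dot h$, with $m$ the atomic mass and $A$ the enclosed area. Amplified by the mechanical resonance, it gave a sensitivity of $2\cdot10^{-20}\,{\rm Hz}^{-1/2}$ at 60 kHz. Roura {\it et al.} \cite{Roura} objected that the proposed configurations have no such term.

Later work has studied other geometries \cite{Delva,Tino,Schaffrath}, light-pulse gradiometers \cite{Dimopoulos} and their resonant multi-loop sequences \cite{Graham}. The latter have been optimized under constraints of space and pulse efficiency \cite{Schach,Werner}. Each of these optimizations is carried out within a chosen family of sequences, and leaves open whether another design could do much better.

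General limits are also known. The energetic quantum limit \cite{Braginsky,Pang} and its recent high-frequency applications \cite{DAgnolo,Guo} concern the electromagnetic energy stored in a detector. For trapped gases there are bounds on the change of state and on the energy transfer caused by a GW \cite{Schutzhold,Grafe}. To our knowledge, none of these results gives the best noise curve of a matter-wave detector on a real mount, which moves, resonates and fluctuates.

We obtain this curve here, in eqs.~(\ref{Sstar}) and (\ref{main}). In the simplest case, that of $N$ atoms of speed $V$ and lifetime $\tau$ within a distance $R$ of the center of a rigid mount, the strain noise at angular frequency $\omega$ obeys
\begin{equation}\label{rigid}
\sqrt{S_h}\ \ge\ \frac{\sqrt2\,\hbar}{mVR\,\omega\sqrt{N\tau}}\,.
\end{equation}
The constant cannot be improved. For a general mount, the bound is sharp in the limit of slow atoms and negligible recoil of the mount.

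The result also clarifies the dispute about $\dot h$. We agree with \cite{Roura} that the Mach-Zehnder configuration lacks the response claimed in \cite{Foffa}. A response of that form is nevertheless possible, and it is the best one. To have it over a wide band the atoms must be entangled.

Our proof uses the purification method of noisy quantum metrology \cite{Escher,Demkowicz,Wan,Previdi}. Related limits have been derived for optomechanical sensors \cite{Tsang,Latune,Tracking} and laser interferometers \cite{Miao}. The additional step is to describe the atoms in a frame that follows a freely chosen motion of the mount. This removes the unknown forces of the atom optics from the problem, and the optimization over that motion produces the sharp bound.

Section \ref{response} derives the response function. Section \ref{noise} proves the bound, shows how to reach it and evaluates it for the apparatus of \cite{Foffa}. Section \ref{stoch} treats stochastic signals and networks of detectors, and section \ref{concl} contains our conclusions.

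We keep $\hbar$ and $k_B$ explicit. Spectral densities are one-sided, $\omega=2\pi f$, and complex amplitudes multiply $e^{-i\omega t}$.

\section{The response function}\label{response}

\subsection{General considerations}

We consider neutral non-relativistic atoms in a compact region ${\cal D}$, much smaller than the GW wavelength. In rigid coordinates centered on a freely falling origin, a free atom has the Hamiltonian \cite{Roura}
\begin{equation}
H=\frac{p^2}{2m}+\frac12\dot h_{ij}x^ip^j\,,
\end{equation}
where $h_{ij}$ is the traceless metric perturbation of the TT gauge. We make three assumptions about the apparatus.

(a) The optical elements at $\vec x$ (mirrors, gratings, guides or light fields) are displaced by
\begin{equation}
\vec u(\vec x)=\sum_\mu q_\mu\vec w_\mu(\vec x)\,.
\end{equation}
The $\vec w_\mu$ are finitely many smooth fields, interpolated across empty space. The $q_\mu$ are linear in the canonical variables of a harmonic system, made of the mount and its heat baths. The wave drives this system linearly. Without wave and atoms it is in a stationary Gaussian state with decaying correlations.

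(b) Every operation on the atoms is independent of $h$, and is unchanged when atoms and mount are displaced together. For instance, a potential depends on $\vec x-\vec u(\vec x)$. Loading, measurement, feedback and coupling to auxiliary quantum systems are otherwise arbitrary. Atoms count as part of the apparatus as soon as their state depends on the wave. Direct forces between atoms are neglected, unless $\vec u$ is a rigid motion, in which case they are arbitrary.

(c) Terms of second order in the strains of the wave and of the mount are dropped from the Hamiltonian.

These assumptions make the atoms the only sensor. A light beam comparing two parts of the mount would be a laser interferometer, and is excluded. A light-pulse gradiometer is included, with $\vec u$ the displacement of the mirror that fixes the phase of the light.

Now take any classical solution of the equations of the mount, driven by the wave and without atoms. We call it the \emph{comparison motion} and denote its displacement field by $\bar u^i(\vec x,t)$. We subtract this solution from the variables of the mount, and we shift every atom by $\bar u^i$ with the unitary generated by ${\cal T}=\frac12\{\bar u^i,p_i\}$.

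The mount then obeys its undriven equations, and by (b) all operations keep their form. The one-atom Hamiltonian acquires the terms $-\partial_t{\cal T}+(i/\hbar)[{\cal T},p^2/2m]$. The wave therefore enters the dynamics only through
\begin{equation}\label{H1}
H_1=\frac12\{\dot\xi^i,p_i\}-\frac1m\,p_i\epsilon_{ij}p_j+\frac{\hbar^2}{4m}\nabla^2\epsilon_{ii}\,,
\end{equation}
where the dot is a partial time derivative and
\begin{equation}
\xi^i=\frac12h_{ij}x^j-\bar u^i\,,\qquad
\epsilon_{ij}=\frac12\left(\partial_i\bar u_j+\partial_j\bar u_i\right).
\end{equation}
Here $\vec\xi$ is the displacement of a free particle relative to the mount, and $\epsilon_{ij}$ is the strain of the mount.

If the mount is too heavy to recoil, we can take its actual motion as the comparison motion. All optical elements are then at rest, so that no junction conditions are needed. For two paths that close in the absence of the wave, first-order perturbation theory \cite{Storey} gives the semiclassical phase
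\begin{equation}\label{phase}
\Delta\Phi=-\frac m\hbar\,\Delta^\pm\!\int\left(\dot\xi^iV_i-\epsilon_{ij}V^iV^j\right){\rm d}t\,.
\end{equation}
The integral runs along the unperturbed paths, and $\Delta^\pm$ denotes their difference.

\subsection{The Mach-Zehnder configuration}

As in \cite{Foffa}, let $h_{ij}=h\,e_{ij}$, with $e_{xy}=e_{yx}=1$ the only nonzero components. Let the mount deform homogeneously, $u^i=\frac12s\,e_{ij}x^j$, with resonance frequency $\omega_0$ and quality factor $Q$:
\begin{equation}\label{K}
\ddot s+\frac{\omega_0}Q\dot s+\omega_0^2s=\ddot h\,,\qquad
K(f)\equiv\frac{\tilde s}{\tilde h}=\frac1{1-\omega_0^2/\omega^2+i\omega_0/(\omega Q)}\,.
\end{equation}
Then $\xi^i=\frac12g\,e_{ij}x^j$, with $g=h-s$.

The two paths leave the origin with velocities $V(\cos\alpha,\pm\sin\alpha)$, are deflected at time $T/2$ and meet at time $T$. They enclose the area $A=\frac12V^2T^2\sin\alpha\cos\alpha$. On the upper path the integrand of eq.~(\ref{phase}) is $2A/T^2$ times $t\dot g-s$ before the deflection, and $2A/T^2$ times $(T/2-t)\dot g+s$ after it. On the lower path it has the opposite sign. An integration by parts gives
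\begin{equation}\label{MZ}
\frac\hbar m\Delta\Phi=\frac{2A}T\left[g(T)-g(T/2)\right]
+\frac{4A}{T^2}\left(\int_0^{T/2}-\int_{T/2}^T\right)h\,{\rm d}t\,.
\end{equation}

No derivative of the wave appears, in agreement with the conclusion of \cite{Roura}. For $\omega T\gg1$ the first term gives a response of at most $(m/\hbar)(4A/T)|1-K|$. The response $(m/\hbar)A\tan^2\!\alpha\ \omega|1-K|$ of \cite{Foffa} is thus too large by at least the factor $\omega T\tan^2\!\alpha/4$. We will confirm the discrepancy by an independent argument in section \ref{indep}.

\subsection{Configurations sensitive to the derivative of the wave}

A point $\vec x_k$ of ${\cal D}$ together with a unit vector $\hat n_k$ will be called a \emph{channel}, and we write $\xi_k=\hat n_k\cdot\vec\xi(\vec x_k)$. Consider a small cloud whose two arms follow $\vec x_k\pm z(t)\hat n_k$. To leading order in $z$, and exactly for a homogeneous strain, the strain term in eq.~(\ref{phase}) cancels and
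\begin{equation}\label{local}
\Delta\Phi=-\frac{2m}\hbar\int\dot z\,\dot\xi_k\,{\rm d}t\,.
\end{equation}

In the \emph{oscillating configuration}, $\dot z=\pm V$ is a square wave at the signal frequency, lasting a whole number of periods with total duration $T$. The amplitude of the phase is
\begin{equation}\label{osc}
|\Delta\Phi|=\frac4\pi\,\frac m\hbar\,VT\,\omega|\xi_k|\,.
\end{equation}
For $|\xi_k|=R|g|/2$ this is $(2/\pi)(m/\hbar)(RVT)|\dot g|$, an area times a derivative. The configuration is a small-scale version of the resonant sequence of \cite{Graham}.

In the \emph{Doppler configuration}, two internal states receive opposite kicks $\pm mV\hat n_k$, which are undone after a short time $\Delta t$. Two-pulse interferometers of this type are used for velocimetry \cite{Carey}. The atoms are loaded in free fall, as from a trap of frequency far below $f$. Their wave packet is a Gaussian of width $\Delta x$, small on the scale of the apparatus and much larger than $\hbar/mV$.

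Between the kicks $\vec p$ is replaced by $\vec p\pm mV\hat n_k$. The leading terms of the Hamiltonian that distinguish the two states are then $\pm V(\hat n_k\cdot\vec p+m\dot\xi_k)$. The second gives eq.~(\ref{local}) with $\dot z=V$. The first, averaged over the momentum spread $\hbar/2\Delta x$, reduces the contrast $C$. For $\omega\Delta t\ll1$ we obtain
\begin{equation}\label{doppler}
\Delta\Phi=-\frac{2mV\Delta t}\hbar\,\dot\xi_k\,,\qquad
C=e^{-V^2\Delta t^2/2\Delta x^2}\,.
\end{equation}
The paths need not close, because the two wave packets still overlap at the end.

\section{Analysis of the noise}\label{noise}

We assume that at all times, with or without the wave, the mean number of atoms is at most $N$ and
\begin{equation}\label{resources}
\Big\langle\sum_a|\vec p_a|^4\Big\rangle\le Nm^4V^4\,,
\qquad\mbox{whence}\qquad
\Big\langle\sum_a|\vec p_a|^2\Big\rangle\le Nm^2V^2\,,
\end{equation}
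where $a$ labels the atoms. Each atom is lost at the rate $1/\tau$, whatever its state, and atoms may be replaced at will. These quantities will enter through the velocity noise
\begin{equation}\label{S0}
S_0=\frac{\hbar^2}{2N\tau m^2V^2}\,.
\end{equation}

We need a definition of strain noise that also applies to nonlinear and adaptive detectors. Consider the wave $h_{ij}=\theta\,e_{ij}\cos(\omega t+\varphi)$, with $e_{ij}$ a fixed real polarization tensor of eigenvalues $1,-1,0$. Let $F$ be the Fisher information on $\theta$ at $\theta=0$ in a run of duration $t_{\rm ex}$, averaged over $\varphi$. We define $1/S_h(f)$ as the upper limit of $F/t_{\rm ex}$ for long runs. For a linear detector with stationary Gaussian noise this is the usual spectral density.

\subsection{Loss of atoms}

We compare two runs of the same strategy, without and with the wave. Both start from an empty apparatus. Including all measurement records and environments, they are described by pure states $\Psi_0$ and $\Psi_h$. We describe the second run in the frame of a comparison motion, which does not affect the records.

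Any comparison motion is the response of the mount to the wave plus a free motion, with some initial data $d$. In its frame the initial Gaussian state of the mount is displaced by $-d$. Two Gaussian states with the same symmetrized covariance matrix $\Sigma$, and with means differing by $d$, have root fidelity $\exp(-d^T\Sigma^{-1}d/8)$ \cite{Banchi}. By Uhlmann's theorem we can choose their purifications so that the overlap ${\cal O}=\langle\Psi_0|\Psi_h\rangle$ initially has this value.

The loss during a time ${\rm d}t$ is represented by the isometry
\begin{equation}
\left(1-\frac{\hat N{\rm d}t}{2\tau}\right)\otimes|0\rangle
+\sqrt{\frac{{\rm d}t}\tau}\,\sum_{j,l}\left(e^{iX}\right)_{jl}\hat a_l\otimes|j\rangle\,.
\end{equation}
Here $\hat a_l$ annihilates an atom in mode $l$, $\hat N$ is the number operator, and $|0\rangle,|j\rangle$ are orthonormal states of a fresh environment. The Hermitian one-atom operator $X$ drops out when the environment is traced over, so we are free to choose it. We take $X=0$ in the first run and $X=\tau H_1/\hbar$ in the second.

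All operations common to the two runs preserve ${\cal O}$. The interaction (\ref{H1}) and the loss give
\begin{equation}
\frac{{\rm d}{\cal O}}{{\rm d}t}=\frac1\tau\,\langle\Psi_0|\sum_a\left(e^{iX_a}-1-iX_a\right)|\Psi_h\rangle\,.
\end{equation}
We use $|e^{ix}-1-ix|\le x^2/2$ and the Cauchy-Schwarz inequality, and integrate over the run. The result is
\begin{equation}\label{master}
8\,(1-|{\cal O}|)\le\varrho^2\equiv d^T\Sigma^{-1}d
+\frac{4\tau}{\hbar^2}\int_0^{t_{\rm ex}}\!\!{\rm d}t\,
\Big\langle\sum_aH_{1,a}^2\Big\rangle_0^{1/2}\Big\langle\sum_aH_{1,a}^2\Big\rangle_h^{1/2}\,,
\end{equation}
where the subscripts indicate the two runs.

The fidelity between the two distributions of the records is at least $|{\cal O}|$, and for small $\theta$ it equals $1-\theta^2F/8$. Hence $F\le\lim_{\theta\to0}\varrho^2/\theta^2$, where in the limit both averages are taken in the unperturbed state. This holds for every comparison motion.

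\subsection{Noise of the mount and the sensitivity bound}

Let $q(t)=\Lambda(t)r$ be the free evolution of the $q_\mu$ in terms of the initial canonical variables $r$. Their symmetrized correlation matrix is $\Gamma(t-t')=\Lambda(t)\Sigma\Lambda(t')^T$, and their noise spectrum is $S_q=2\int\Gamma(t)e^{i\omega t}{\rm d}t$.

For a real vector function $y(t)$, the choice $d=\Sigma\int\Lambda^Ty\,{\rm d}t$ gives the free motion $\delta q=\Gamma*y$, with $d^T\Sigma^{-1}d=\int y\cdot\delta q\,{\rm d}t$. We take $y=2\theta\,{\rm Re}[b\,e^{-i(\omega t+\varphi)}]$ during the run and zero outside, with $b$ a complex vector. Up to edge terms, which do not grow with $t_{\rm ex}$,
\begin{equation}\label{cost}
\delta q=\theta\,{\rm Re}\left[S_qb\,e^{-i(\omega t+\varphi)}\right],\qquad
d^T\Sigma^{-1}d=\theta^2t_{\rm ex}\,b^\dagger S_qb\,.
\end{equation}

In the rest of this subsection $\xi_k$ denotes the complex amplitude in channel $k$, per unit $\theta$, for the response of the mount to the wave alone. We also set $W_{k\mu}=\hat n_k\cdot\vec w_\mu(\vec x_k)$. In the comparison motion the amplitude becomes $\xi_k-(WS_qb)_k$.

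We split eq.~(\ref{H1}) as $H_1=\dot\xi^ip_i+H_1'$, with
\begin{equation}\label{rem}
H_1'=\frac{i\hbar}2\dot\epsilon_{ii}-\frac1m\epsilon_{ij}p_ip_j
+\frac{i\hbar}m(\partial_i\epsilon_{ij})p_j+\frac{\hbar^2}{4m}\nabla^2\epsilon_{ii}\,,
\end{equation}
and first keep only $\dot\xi^ip_i$. At each point the average of $\dot\xi^i\dot\xi^j$ over $\varphi$ is a real symmetric matrix. Its eigenvalues are at most $\frac12\theta^2\omega^2\max_k|\xi_k-(WS_qb)_k|^2$. By eqs.~(\ref{resources}), (\ref{master}) and (\ref{cost}), the best choice of $b$ then bounds $F/t_{\rm ex}$ by
\begin{equation}\label{primal}
P=\min_b\left[b^\dagger S_qb+\frac{\omega^2}{S_0}\max_k\left|\xi_k-(WS_qb)_k\right|^2\right].
\end{equation}
The minimum exists because the bracket is a coercive function of $S_q^{1/2}b$.

To evaluate $P$, we write the maximum over channels as a maximum over probability distributions $\nu$ on them. The bracket is convex in $b$. It depends on $\nu$ linearly, through the finitely many second moments of $(\xi_k,W_{k\mu})$, and these range over a compact convex set. By the minimax theorem \cite{Sion} we may exchange minimum and maximum. By Carath\'eodory's theorem we may take $\nu$ to be supported on finitely many channels.

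For such a $\nu$ let $D={\rm diag}(S_0/\omega^2\nu_k)$ and $M=WS_qW^T$. Completing the square, the minimum is at $b=W^T(D+M)^{-1}\xi$, and its value is
\begin{equation}\label{square}
\xi^\dagger(D+M)^{-1}\xi=\max_\lambda\frac{|\lambda^\dagger\xi|^2}{\lambda^\dagger(D+M)\lambda}\,.
\end{equation}
For given complex weights $\lambda_k$, the sum $\sum_k|\lambda_k|^2/\nu_k$ is smallest when $\nu_k\propto|\lambda_k|$, and it then equals $(\sum_k|\lambda_k|)^2$. This step is familiar from Elfving's theory of optimal design \cite{Elfving}. We conclude that $P=1/S_*$, where
\begin{equation}\label{Sstar}
\boxed{\ S_*(f)=\min\ \frac{(S_0/\omega^2)\left(\sum_k|\lambda_k|\right)^2+\lambda^\dagger WS_qW^T\lambda}
{|\lambda^\dagger\xi|^2}\ }
\end{equation}
and the minimum runs over all finite sets of channels and all weights.

It remains to restore $H_1'$. Consider the strain amplitude, per unit $\theta$, of the comparison motion that minimizes eq.~(\ref{primal}). Choose a length $\ell$, and let $\epsilon_*$ be a common upper bound in ${\cal D}$ for the Euclidean norms of $\epsilon_{ij}$, $\epsilon_{ii}$, $\ell\,\partial_i\epsilon_{ij}$ and $\ell^2\nabla^2\epsilon_{ii}$. We estimate the four terms of eq.~(\ref{rem}) separately with eq.~(\ref{resources}). The average over $\varphi$ of $\sum_a\|H'_{1,a}\Psi_0\|^2$ is then at most $\frac12N(\theta\epsilon_*mVV_*)^2$, where
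\begin{equation}
V_*=V\left[\left(1+\frac\hbar{2mV\ell}\right)^2+\frac{\hbar\omega}{2mV^2}\right].
\end{equation}
For semiclassical atoms $V_*\simeq V$.

The triangle inequality in eq.~(\ref{master}) now gives our main result. \emph{Every detector that satisfies assumptions (a)--(c) and eq.~(\ref{resources}), with atomic lifetime $\tau$, obeys}
\begin{equation}\label{main}
\boxed{\ \frac1{\sqrt{S_h(f)}}\ \le\ \frac1{\sqrt{S_*(f)}}+\frac{\epsilon_*V_*}{\sqrt{S_0}}\ }
\end{equation}

The last term allows for the use of the atoms as a ruler that measures the strain of the mount. It is zero for a rigid mount. In general $\epsilon_*$ depends on the atoms only through $S_0$, so the term vanishes for slow semiclassical atoms, $V_*\to0$ at fixed $S_0$. It is the only term left when all the elements fall freely.

Two cases can be solved at once. The first is a rigid platform, with ${\cal D}$ a ball of radius $R$ around its center of mass and with arbitrary noise in its translations and rotations. Since $|\xi_k|\le R/2$, we have $S_*\ge4S_0/\omega^2R^2$. Equality holds for two radial channels at opposite ends of the stretching axis of $e_{ij}$, because their sum is insensitive to the motion of the platform. This proves eq.~(\ref{rigid}) and identifies the gradiometer as an optimal layout.

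The second is the homogeneous mount of eq.~(\ref{K}), with $S_s$ the noise spectrum of $s$. Here $\xi_k=(1-K)W_k$ and $\max_k|W_k|=R/2$, where $R$ is the largest distance from the $z$ axis. A single channel is optimal at all frequencies, and
\begin{equation}\label{hom}
S_*=\frac1{|1-K|^2}\left(\frac{4S_0}{\omega^2R^2}+S_s\right).
\end{equation}

\subsection{Reaching the bound}

We assign $N_k=\nu_kN$ atoms to each channel of the optimal set in eq.~(\ref{Sstar}), with $\nu_k\propto|\lambda_k|$. Each channel runs the Doppler configuration in consecutive windows of length $\Delta t$. Preparation and detection are idealized as instantaneous.

The two internal states define a collective spin $\vec J$. We prepare it with $\langle J_x\rangle\simeq N_k/2$ and ${\rm Var}\,J_y=\zeta N_k/4$. For large $N_k$, spin squeezing allows $\zeta$ to be arbitrarily small \cite{Kitagawa}.

Each atom survives a window with probability $\eta=e^{-\Delta t/\tau}$, and independently suffers the loss of contrast in eq.~(\ref{doppler}). At the end of the window,
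\begin{equation}
\langle J_x\rangle\simeq\eta C\,\frac{N_k}2\,,\qquad
{\rm Var}\,J_y=\frac{N_k}4\left[\eta^2C^2\zeta+\eta-\eta^2C^2\right].
\end{equation}
A measurement of $J_y$ thus gives the phase with variance $[\zeta+1/(\eta C^2)-1]/N_k$. By eq.~(\ref{doppler}), the successive windows measure $\dot\xi_k$ with white noise of spectral density
\begin{equation}\label{attain}
\frac{S_0}{\nu_k}\,\frac\tau{\Delta t}\left[\zeta+e^{\Delta t/\tau+V^2\Delta t^2/\Delta x^2}-1\right].
\end{equation}
This tends to $S_0/\nu_k$ when
\begin{equation}\label{cond}
\Delta t\ll\min\left(\frac1\omega,\ \tau,\ \frac{\Delta x^2}{V^2\tau}\right),\qquad
\kappa\equiv\frac{\zeta\tau}{\Delta t}\ll1\,.
\end{equation}
The noise matrix of the measured $\xi_k$ is then $D+M$. By eq.~(\ref{square}), the combination with weights $\lambda_k$ has strain noise $S_*$.

We have neglected the recoil of the mount, which receives impulses $\pm2mVJ_z$ at the two ends of each window. For a state of minimum uncertainty ${\rm Var}\,J_z=N_k/4\zeta$, and the resulting force has spectral density $\hbar^2\omega^2\nu_k/\kappa S_0$. If $\chi$ is the compliance of the mount at the channels, this force is negligible when
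\begin{equation}\label{heavy}
\hbar|\chi|\omega^2\ll\sqrt\kappa\,S_0\,.
\end{equation}
The bound (\ref{main}) does not rely on this condition.

Thus $S_*$ is the exact optimum for slow atoms on a heavy mount. In the two cases solved above the optimal channels do not depend on frequency. A single detector then attains $S_*$ throughout any given finite band.

\subsection{Unentangled atoms}\label{indep}

Let a steady flux $\dot N$ of independent atoms pass through the oscillating configuration. The number present is $N=\dot N\tau(1-e^{-T/\tau})$, and the phase noise is $2e^{T/\tau}/\dot N$. By eq.~(\ref{osc}), the noise on $\xi_k$ at the chosen frequency is
\begin{equation}\label{unent}
\frac{\pi^2}4\,\frac{e^{T/\tau}-1}{(T/\tau)^2}\,\frac{S_0}{\omega^2}\,.
\end{equation}
The prefactor is $3.81$ at its minimum, $T=1.59\,\tau$. Replacing $S_0$ by $3.81\,S_0$ in eq.~(\ref{Sstar}) raises $S_*$ by at most the same factor. On any heavy mount, unentangled atoms therefore come within a factor $1.95$ of $\sqrt{S_*}$ at any one frequency.

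They cannot do so over a wide band. Take a rigid mount at rest, so that $H_1=\dot hG$ with $G=\frac12e_{ij}x^ip^j$. Suppose that the atoms are prepared and manipulated in independent groups of at most $n_e$. Let $G_B(t)$ be the sum of the $G_a$ in group $B$, in the Heisenberg picture of the purified evolution. The information on the amplitude of a waveform $h(t)$ is at most
\begin{equation}
\frac4{\hbar^2}\sum_B\Big\|\int\dot h(t)\,G_B(t)\Psi_B\,{\rm d}t\Big\|^2\,.
\end{equation}

We sum this over waveforms whose derivatives are the orthonormal sines and cosines on the run. Bessel's inequality, together with
\begin{equation}
\sum_B\|G_B\Psi_B\|^2\le n_e\Big\langle\sum_aG_a^2\Big\rangle\le\frac14n_eNm^2V^2R^2\,,
\end{equation}
bounds the sum by $n_et_{\rm ex}Nm^2V^2R^2/\hbar^2$. On the other hand, each pair of waveforms contributes $4/\omega^2S_h$, and there are $t_{\rm ex}$ pairs per unit frequency. For long runs we obtain the sum rule
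\begin{equation}\label{sumrule}
\int_0^\infty\frac{{\rm d}f}{\omega^2S_h}\le\frac{n_eNm^2V^2R^2}{4\hbar^2}\,,
\qquad\mbox{that is,}\qquad
\int_0^\infty\frac{S_*}{S_h}\,{\rm d}f\le\frac{n_e}{2\tau}\,.
\end{equation}

Every design with unentangled atoms, including the resonant sequences of \cite{Graham,Schach,Werner}, thus has $S_h\ge2\tau\Delta f\,S_*$ somewhere in any band of width $\Delta f$. There the squeezed Doppler configuration is better by at least $\sqrt{2\tau\Delta f}$ in strain. That entanglement can buy bandwidth is known in magnetometry and in Ramsey spectroscopy \cite{Shah,Kaufmann}.

The first form of eq.~(\ref{sumrule}) holds without losses as well, and it provides a check on eq.~(\ref{MZ}). For $\alpha=\pi/4$ we have $A=V^2T^2/4$, $R=VT/\sqrt2$ and $N=\dot NT$. The response of \cite{Foffa} on a rigid mount would give $1/S_h=\frac12\dot N(mA\omega/\hbar)^2$ for all $f\gg1/T$. The sum rule permits this only in a band of width $4/T$.

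\subsection{Technical specifications and best sensitivity}\label{tech}

We adopt the parameters of \cite{Foffa}. The atoms are helium, with $V=10^3$ m/s and $\dot N=10^8\,{\rm s}^{-1}$. The geometry has $\alpha=\pi/4$ and $T=3\cdot10^{-4}$ s, so that $R=0.21$ m. The mount has $\omega_0/2\pi=60$ kHz, $Q=10^5$ and temperature $\Theta=10$ K.

For two deflectors of 1 kg at $0.15$ m from the origin, the kinetic energy of the mount is $\frac12I\dot s^2$ with $I=1.1\cdot10^{-2}\,{\rm kg\,m^2}$. The thermal force on $s$ has spectral density $4k_B\Theta I\omega_0/Q$, which gives
\begin{equation}\label{thermal}
\frac{S_s}{|1-K|^2}=\frac{4k_B\Theta\,\omega_0}{QI\left(\omega_0^4+\omega^2\omega_0^2/Q^2\right)}
\simeq\left(3.0\cdot10^{-21}\,{\rm Hz}^{-1/2}\right)^2.
\end{equation}
At resonance and with unit efficiency, we find:
\begin{center}
\begin{tabular}{lc}
\hline
Configuration & $\sqrt{S_h}\ \ ({\rm Hz}^{-1/2})$\\
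\hline
Mach-Zehnder, eq.~(\ref{MZ}), at best & $7.4\cdot10^{-20}$\\
Oscillating, eq.~(\ref{osc}), same $\dot N,V,T,R$ & $3.4\cdot10^{-21}$\\
Limit (\ref{hom}) for $N=\dot NT$ and $\tau=T$ & $3.2\cdot10^{-21}$\\
\hline
\end{tabular}
\end{center}
The last term of eq.~(\ref{main}) changes the limit by $0.5\%$, and $\hbar|\chi|\omega^2/S_0\sim10^{-6}$.

With the same atoms and the same mount, the oscillating configuration thus improves on the Mach-Zehnder one by a factor 22, and it nearly reaches the thermal floor. The quantity $h_c$ quoted in \cite{Foffa} is $\sqrt{S_h}/2$, with the atomic noise multiplied by ten to allow for inefficiencies. In that convention the first two entries are $3.7\cdot10^{-19}$ and $7\cdot10^{-21}\,{\rm Hz}^{-1/2}$.

These figures compare ideal devices. The oscillating configuration needs 36 reversals of the velocity, which is far beyond the efficiency of crystal mirrors. Slower and longer-lived atoms can take the place of the beam, since only $N\tau m^2V^2$ matters. For example, $10^7$ cesium atoms with $V=0.1$ m/s and $\tau=1$ s have a value of $\sqrt{S_0}$ that is $3.5$ times smaller, and their excursion is only $0.4\,\mu$m. We have not attempted a budget of technical noise for either option.

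\section{Stochastic signal: networks of interferometers}\label{stoch}

The nucleosynthesis bound limits the total energy density of a cosmological background, $h_0^2\Omega_{\rm gw}\lesssim10^{-6}$ \cite{Maggiore}. It was noted in \cite{Foffa} that a narrow spectral peak escapes the usual translation of this bound into a strain. Since atoms couple to $\dot h$, we can work with the energy density directly. For any stationary background,
\begin{equation}\label{omega}
\overline{\dot h_{ij}\dot h_{ij}}=12H_0^2\,\Omega_{\rm gw}\,,
\end{equation}
where the bar is the average over realizations and $\Omega_{\rm gw}$ is integrated over frequency.

Equation (\ref{master}) holds for each realization, and does not require the accumulated signal to be small. The two distributions of the records differ in total variation by at most $\sqrt{1-|{\cal O}|^2}\le\varrho/2$. Any test with detection probability $P_d$ and false alarm probability $P_f$ therefore satisfies $(P_d-P_f)^2\le\overline{\varrho^2}/4$.

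Consider first a network of detectors $j$ on rigid mounts, each described in its own rigid frame, with any entanglement between them. We take $\bar u=0$, and the second term of eq.~(\ref{master}) becomes a sum over detectors. The squared operator norm of a traceless symmetric $\dot h_{ij}$ is at most $\frac23\dot h_{ij}\dot h_{ij}$. Equations (\ref{resources}) and (\ref{omega}) then give
\begin{equation}\label{network}
(P_d-P_f)^2\le H_0^2\,\Omega_{\rm gw}\,t_{\rm ex}\sum_j\frac{R_j^2}{S_{0,j}}\,.
\end{equation}

The bound is independent of the spectrum, polarization and angular distribution of the background, as long as its wavelengths are much larger than each detector. For $n$ equal detectors, the detectable amplitude cannot fall faster than $n^{-1/2}$, the scaling of ordinary cross-correlation. One detector with the resources of section \ref{tech}, run for a year, has $P_d-P_f\lesssim10^{-6}$ at the nucleosynthesis bound.

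The resonant mount can be treated in the same way. Let $h=\frac12e_{ij}h_{ij}$ be the component that drives it. As the comparison motion $s(t)$ we choose the part of $h(t)$ with frequencies above $\omega_0$.

This is an orthogonal projection, so the mean square of $\dot h_{ij}-\dot s\,e_{ij}$ does not exceed eq.~(\ref{omega}). Moreover $\overline{s^2}\le\overline{\dot h^2}/\omega_0^2$. The atomic contribution is therefore bounded as in eq.~(\ref{network}), up to a relative correction of order $V/\omega_0R$.

The free part of the comparison motion is $-K\tilde h$ below $\omega_0$ and $(1-K)\tilde h$ above it. By eqs.~(\ref{K}) and (\ref{thermal}), both $|K|^2/S_s$ below $\omega_0$ and $|1-K|^2/S_s$ above it are at most $\omega^2IQ\omega_0(1+Q^{-2})/4k_B\Theta$. We apply eq.~(\ref{cost}) at each frequency and use $\overline{\dot h^2}\le6H_0^2\Omega_{\rm gw}$. For $t_{\rm ex}\gg Q/\omega_0$, neglecting $Q^{-2}$ and $V/\omega_0R$, we obtain
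\begin{equation}
(P_d-P_f)^2\le H_0^2\,\Omega_{\rm gw}\,t_{\rm ex}\left(\frac{R^2}{S_0}+\frac{3IQ\omega_0}{4k_B\Theta}\right).
\end{equation}
With the parameters of section \ref{tech} this gives $P_d-P_f\le0.03$ in a year. The apparatus could not detect a cosmological background even if all the allowed energy were in one line at its resonance, with the most favorable polarization.

\section{Conclusions and remarks}\label{concl}

The optimization of a small matter-wave detector over all trajectories and quantum strategies reduces to the classical minimization (\ref{Sstar}). At best, the atoms measure the velocity of the mount relative to free fall, with the noise $S_0$. The designer can choose where to measure it, and how to combine the readings against the noise of the mount.

The optimal response has the dependence on $\dot h$ that was sought in \cite{Chiao,Foffa}. It is absent from the Mach-Zehnder configuration. It is available in a narrow band with unentangled oscillating atoms, and in a wide band with squeezed ones.

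We have shown the bound to be sharp only when the last term of eq.~(\ref{main}) and the recoil of the mount are small. It remains valid for nearly free mirrors, fast atoms and light mounts, but we have not determined the exact optimum in those cases.

Reaching the limit over a wide band is also a statement of principle. For $\tau=1$ s and $f=60$ kHz, eq.~(\ref{cond}) requires more than 50 dB of squeezing, to be compared with the 20 dB reported in \cite{Hosten}. In a narrow band, entanglement can gain at most a factor two, and further progress must come from the kinetic energy, mass and lifetime of the atoms, or from the mount.

\end{document}
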